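# Deautonomisation without singularity confinement and degree growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Full deautonomisation reads the dynamical degree of a birational mapping of the plane from the recurrence that keeps its confined singularities confined. The method has been justified only for mappings with a space of initial conditions. We extend it to every mapping with exponential degree growth that preserves a rational 2-form up to a constant. The unconfined singularities are made to contribute conditions of their own, by holding the points of indeterminacy at rest on the polar curve of the form. We prove that the normalised parameters then obey a finite linear recurrence whose largest root is the dynamical degree. Almost every solution comes from a non-autonomous mapping with the original degrees. We also show that the dominant solution can be gauged away to first order exactly when the inverse mapping is conjugate to an endomorphism of an affine surface.

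## 1. Introduction

Let $\varphi$ be a birational mapping of the complex plane, with dynamical degree $\lambda=\lim_k(\deg\varphi^k)^{1/k}$. In full deautonomisation [RGWMK] the coefficients of $\varphi$ are allowed to depend on $n$, subject to the confined singularities remaining confined. One then finds $\lambda$ as a characteristic root of the resulting conditions.

Stokes, Mase, Willox and Grammaticos [SMWG, Theorem 1.4 and Corollary 1.5] explained this under three hypotheses:

- $\varphi$ preserves a rational 2-form up to a constant;
- $\varphi$ has a space of initial conditions;
- the deautonomisation is sufficient, in the sense that a certain period map is injective.

In this paper we keep only the first hypothesis. The second forces $\lambda>1$ to be a Salem number or a reciprocal quadratic integer [DF], and so excludes all other Pisot numbers. Dropping it requires a new condition, because an unconfined singularity typically constrains nothing and leaves a free function of $n$ in the coefficients. Our answer is the following.

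*Keep the confined singularities confined, and keep the remaining points of indeterminacy at rest on the polar curve of the 2-form. The parameters then obey a linear recurrence of finite order whose largest characteristic root is $\lambda$.*

**Example 1.1.** Let $\alpha_1,\alpha_2,\beta$ be linearly independent over $\mathbb Q$, and consider
$$(x_{n+1}+x_n)(x_n+x_{n-1})=\frac{x_n(x_n-\alpha_1)(x_n-\alpha_2)}{x_n-\beta}.\tag{1.1}$$
Only the singularity $x_n=0$ is confined, and confinement puts no constraint on the $n$-dependence of $\alpha_1,\alpha_2,\beta$. The new condition replaces $\alpha_i$ by $\alpha_i+u_n$ and $\beta$ by $\beta-u_{n+1}$, where
$$u_{n+2}=u_{n+1}+2u_n+u_{n-1}.$$
The largest root $2.147\ldots$ of $t^3-t^2-2t-1$ is the dynamical degree of (1.1). The details are in Section 5.

### 1.1. Background

**Unconfined singularities.** The dynamical degree of a non-confining mapping can be computed on an algebraically stable model [DF], or by counting preimages along singularity patterns [RGWMS]. Within deautonomisation, it has been approached in examples as a limit of roots coming from later and later confinement [GRWM]. Each of those roots belongs to a mapping with a different singularity structure.

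Willox, Grammaticos and Ramani [WGR] recently observed that full deautonomisation seems to work for some second-order mappings with unconfined singularities, although the proof in [SMWG] depends on confinement. They also deautonomise some higher-order examples using unconfined patterns. We know of no general theorem in the non-confining case.

**Period maps.** Periods of anticanonical surfaces go back to Looijenga [Lo] and Sakai [Sa]. We define them on the whole Picard lattice by fixing a parametrisation of the polar curve. This device is used by McMullen [Mc] for cubics and by Gross, Hacking and Keel [GHK] for cycles of rational curves. Moduli of general anticanonical surfaces are studied by Rains [R2], and the first-order deformations we use are those of Hitchin [Hi]. Our polar curves may be non-reduced, so we construct the families we need directly.

### 1.2. Outline of main results

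Throughout, $\lambda>1$ and $\varphi^*\omega=c\,\omega$, for a nonzero rational 2-form $\omega$ and some $c\in\mathbb C^*$. Such a mapping has a *stable model* $f:X\dashrightarrow X$, which is algebraically stable and on which $\omega$ has no zeros. We call a deautonomisation satisfying the condition above *anchored* (Definition 2.2). Its parameters are its periods $\xi_n$, which are homomorphisms on $\operatorname{Pic}X$.

**Theorem 1.2.**

1. *The periods of every anchored deautonomisation satisfy*
$$\xi_{n+1}=c\;\xi_n\circ f^*.\tag{1.2}$$
*The characteristic polynomial of $f^*$ has $\lambda$ as a simple root, and its other roots have modulus at most $1$.*
2. *Put $V=\operatorname{Pic}X\otimes\mathbb C$ and $T=cf_*$. There is a holomorphic family of birational mappings $\varphi_\xi$, defined for $\xi\in V$ outside a proper analytic subset, with $\varphi_0=\varphi$ and with the following property. Let $W\subset V$ be a subspace with $TW=W$. For almost every $\xi_0\in W$, the mappings $\varphi_n=\varphi_{\xi_n}$, where $\xi_n=T^n\xi_0$ and $n\in\mathbb Z$, form an anchored deautonomisation with periods $\xi_n$. Moreover*
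$$\deg(\varphi_{n+k-1}\circ\cdots\circ\varphi_n)=\deg\varphi^k\qquad(n\in\mathbb Z,\ k\ge1).$$

The factor $c$ disappears when the 2-forms are rescaled so that $\varphi_n^*\omega_{n+1}=\omega_n$, as in [SMWG].

Let $\theta$ be a nef class with $f_*\theta=\lambda\theta$. Taking $W=\mathbb C\theta$ gives the *dominant mode* $\xi_n=(c\lambda)^nt\,\theta$. If $c\lambda=1$ this does not depend on $n$. Otherwise we must ask whether it is a true deautonomisation, or only $\varphi$ written in $n$-dependent coordinates. We call the mode *removable* if gauge transformations of bounded degree eliminate it to first order in $t$ (Definition 4.1).

**Theorem 1.3.** *Suppose $c\lambda\neq1$. The following are equivalent.*

1. *The dominant mode is removable.*
2. *There is a nonzero real divisor $Z$ on $X$ with $f_*Z=\lambda Z$, as an equality of divisors.*
3. *$\varphi^{-1}$ is birationally conjugate to an endomorphism of a normal affine surface.*

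Hénon and monomial mappings satisfy (3). The implication (3)⇒(2) is close to the description of eigenclasses by divisors at infinity in [FJ, Ab].

**Corollary 1.4.** *Suppose $c\lambda\ne1$. The dominant mode is not removable in any of the following cases:*

- *(a) $\varphi$ has a space of initial conditions;*
- *(b) $\lambda$ has degree at least $3$ over $\mathbb Q$;*
- *(c) $f$ contracts a curve $C$ with $\theta\cdot C>0$ to a point whose forward orbit is infinite.*

### 1.3. Outline of the paper

Section 2 sets up stable models, periods and anchoring. Section 3 proves Theorem 1.2. Section 4 proves Theorem 1.3 and Corollary 1.4. Section 5 treats a family of equations with both confined and unconfined singularities.

## 2. Stable models and framed surfaces

Surfaces are smooth, projective and rational unless stated otherwise. We identify $V_S=\operatorname{Pic}S\otimes\mathbb C$ with $\operatorname{Hom}(\operatorname{Pic}S,\mathbb C)$ by the intersection form.

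### 2.1. Stable models

A *stable model* is a blow-up $X$ of $\mathbb P^2$ with a conjugate $f$ of $\varphi$ such that

- $D=-\operatorname{div}\omega$ is effective, and
- $(f^k)^*=(f^*)^k$ on divisors for all $k\geq 1$.

The second condition says that the orbit of a contracted curve never meets the indeterminacy set $I(f)$. Confined singularities have thus been absorbed into $\operatorname{Pic}X$.

Stable models exist. By Diller and Lin [DL, Theorem A and Proposition B], $\omega$ has no zeros on $\mathbb P^2$ after a birational change of coordinates. By Diller and Favre [DF], the mapping becomes algebraically stable after finitely many blow-ups. By [DL, Theorem C], these can be chosen so as to create no zeros. From now on $\varphi$ is written in the plane coordinates of the chosen model.

By [DF], $\lambda$ is a simple eigenvalue of $f^*$ and of $f_*$, with nef eigenvectors, and all other eigenvalues have modulus at most $1$.

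Write $f=b\circ a^{-1}$, where $a,b:Y\to X$ is the minimal resolution. The form $\omega_Y=a^*\omega$ again has no zeros [R1, §2], and $b^*\omega=c\,\omega_Y$. Let $D_Y$ be its polar divisor. Every blow-up occurring in $a$, in $b$ or in $X\to\mathbb P^2$ is therefore centred on the polar divisor.

### 2.2. The Picard–Manin space

We use the following facts from [BFJ, Ca]. The direct limit of the Picard groups of all blow-ups of $X$ is a free abelian group. Its real Hilbert completion has an intersection form of signature $(1,\infty)$. Pullback by $f$ defines an isometry $F$ which is bijective on integral classes.

There are isotropic vectors $\theta^\pm$ with $F\theta^\pm=\lambda^{\pm1}\theta^\pm$ and $\theta^+\cdot\theta^-=1$. They meet positively every nef class of positive square. For every $u$,
$$F^{\pm k}u=\lambda^k(u\cdot\theta^\mp)\,\theta^\pm+O(1)\qquad(k\to+\infty).\tag{2.1}$$
By algebraic stability, the orthogonal projection of $\theta^-$ to $\operatorname{Pic}X\otimes\mathbb R$ is a positive multiple of $\theta$.

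### 2.3. Periods

Let $S$ carry a 2-form $\omega$ without zeros, and regard its polar divisor $D$ as a scheme. Division by $\omega$ gives the exact sequence
$$0\to K_S\to\mathcal O_S\to\mathcal O_D\to0.$$
Hence $H^0(\mathcal O_D)=\mathbb C$ and $H^1(\mathcal O_D)\cong H^2(K_S)=\mathbb C$.

We normalise the last identification as follows. The class given by principal parts $u_p$, at finitely many smooth points of $D_{\rm red}$, goes to $\sum_p\operatorname{Res}_p(u_p\omega)$. Multiplying $\omega$ by $c$ multiplies this identification by $c$.

Let $G$ be the group of line bundles on $D$ of degree zero on every component. The exponential sequence gives a surjection $\exp:\mathbb C\to G$ with discrete kernel.

Suppose that $\rho:S'\to S$ is a birational morphism and that $\rho^*\omega$ has no zeros, with polar divisor $D'$. Since $\rho_*K_{S'}=K_S$ and $R^1\rho_*K_{S'}=0$, we have $\rho_*\mathcal O_{D'}=\mathcal O_D$. So $\rho^*$ is injective on line bundles. It is also compatible with the identifications with $\mathbb C$, and therefore identifies the two groups $G$.

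**Definition 2.1 (framed surface).** A *framed surface of type $S$* is a surface $\tilde S$ together with

- a closed embedding $j:D\to\tilde S$ whose image is an anticanonical divisor, and
- an isometry $\operatorname{Pic}S\cong\operatorname{Pic}\tilde S$ taking the class of each component of $D$ to that of its image.

Its *period* is the homomorphism
$$\xi:\operatorname{Pic}S\to G,\qquad \xi(L)=j^*L\otimes(L|_D)^{-1},$$
where the first $L$ is taken on $\tilde S$ and the second on $S$.

A *framed family* over a complex vector space $B$ is a smooth projective family $\mathcal S\to B$ with an embedding $D\times B\to\mathcal S$ that frames every fibre. The fibre at $0$ is $S$ with its given $D$, and Picard groups are identified by parallel transport. The periods lift uniquely through $\exp$ to a holomorphic map $B\to V_S$ vanishing at $0$, called the *period map*.

### 2.4. Anchored deautonomisation

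**Definition 2.2 (anchoring).** A *framed deautonomisation* of $f$ is a sequence of diagrams
$$X_n\xleftarrow{\ a_n\ }Y_n\xrightarrow{\ b_n\ }X_{n+1}\qquad(n\in\mathbb Z),$$
with $X_n$ and $Y_n$ framed of types $X$ and $Y$. Here $a_n,b_n$ are birational morphisms which agree with $a,b$ on Picard groups and, through the framings, on $D_Y$. We put $f_n=b_n\circ a_n^{-1}$.

The deautonomisation is *anchored* if the period of each $Y_n$ is trivial on the classes of the curves contracted by $a$.

The conditions on Picard groups keep the confined singularities confined. To interpret anchoring, let $p\in I(f)$ be a smooth point of $D$ that is resolved by one blow-up. Let $p_n\in D$ be the corresponding point for $f_n$, read in the framing. Anchoring says that $\mathcal O_D(p_n)\cong\mathcal O_D(p)$. Riemann–Roch gives $h^0(\mathcal O_D(p))=1$, so this means $p_n=p$.

Thus, in coordinates on $D$ in which the mapping along $D$ is autonomous, the points of indeterminacy do not move. If $f$ is an automorphism, anchoring is no condition at all.

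## 3. Parameter evolution and the period map

### 3.1. The recurrence

*Proof of Theorem 1.2(1).* Identify the groups $G$ of $X$ and $Y$ by $a^*$. Since $b^*\omega=c\,\omega_Y$, the automorphism $(b^*)^{-1}a^*$ of $G$ is $\exp s\mapsto\exp(cs)$. We write it as multiplication by $c$.

Let $\eta_n$ be the period of $Y_n$. Compatibility of the framings gives
$$\xi_n(L)=\eta_n(a^*L),\qquad \xi_{n+1}(L)=c\,\eta_n(b^*L).\tag{3.1}$$
Anchoring says that $\eta_n$ vanishes on $\ker a_*$, so $\eta_n=\xi_n\circ a_*$. Hence $\xi_{n+1}(L)=c\,\xi_n(a_*b^*L)=c\,\xi_n(f^*L)$. The statement about roots was recalled in Section 2.1. ∎

Without anchoring, (3.1) does not determine $\eta_n$ on $\ker a_*$. This is the source of the free functions mentioned in the introduction.

### 3.2. A family with prescribed periods

Let $(S,\omega,D)$ be as in Section 2.3, and let $Z$ be a divisor with $0<Z\le D$. If $z$ is a local equation of $Z$, define a local vector field $\nu_Z$ by
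$$\nu_Z(u)\,\omega=\frac{dz}{z}\wedge du .$$
Write $\omega=dx\wedge dy/g$ with $g=zg'$, and let $\{\,,\}$ be the Jacobian in $(x,y)$. Then $\nu_Z(u)=g'\{z,u\}$, which is holomorphic, and $\nu_Z(g)=g\{z,g'\}$. Changing $z$ by a unit changes $\nu_Z$ by a multiple of $g$.

So $\nu_Z$ is a global vector field on the compact scheme $D$. It generates a one-parameter group $e^{s\nu_Z}$ of automorphisms of $D$.

**Lemma 3.1.** *For every line bundle $M$ on $D$ and every $s\in\mathbb C$,*
$$(e^{s\nu_Z})^*M\cong M\otimes\exp\big(s\deg M|_Z\big).$$

*Proof.* Represent $M$ by a Cartier divisor supported at smooth points $p$ of $D_{\rm red}$, with local equations $h_p$. The derivative of the left side at $s=0$ is given by the principal parts $\nu_Z(h_p)/h_p$. It therefore equals
$$\sum_p\operatorname{Res}_p\Big(\frac{dz}{z}\wedge\frac{dh_p}{h_p}\Big)=\deg M|_Z .$$
The same calculation applies to $(e^{s\nu_Z})^*M$, which has the same degrees as $M$. So the derivative is constant in $s$. ∎

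**Proposition 3.2.** *Suppose that $S$ is a blow-up of $\mathbb P^2$. There is a framed family $(S_\xi)_{\xi\in V_S}$ of blow-ups of $\mathbb P^2$ whose period map is the identity.*

*Let $\rho:S'\to S$ be the blow-up of a point $p\in D$, with exceptional curve $E$. The family for $S'$ can be chosen so that its fibre at $\rho^*\xi+sE$ is a blow-up of $S_\xi$, compatibly with the framings.*

*Proof.* For $S=\mathbb P^2$, take the constant family with framings $e^{s\nu_D/3}$. By Lemma 3.1 the period of a line is $s$. It remains to pass from $S$ to $S'$. Let $j_\xi$ be the framing of $S_\xi$, and let $D'=\rho^*D-E$.

*Case 1: $p$ is a smooth point of $D$.* Then $D'\cong D$. Blow up $S_\xi$ at $j_\xi(e^{s\nu_D}p)$ and frame by the strict transform. The periods of classes from $S$ are unchanged. By Lemma 3.1 the period of $E$ is $-s=(sE)\cdot E$, as required.

*Case 2: $D$ has multiplicity at least $2$ at $p$.* Blow up $S_\xi$ at $j_\xi(p)$. Since $T_pD=T_pS$, the framing extends to a local isomorphism $(S,p)\to(S_\xi,j_\xi(p))$, which we may take locally holomorphic in $\xi$. It lifts to the blow-ups and embeds $D'$ near $E$.

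This embedding does not depend on the extension. Indeed, two extensions differ by a germ $(x,y)\mapsto(x+gA_1,\,y+gA_2)$, where $g$ is an equation of $D$. In the chart $x=u$, $y=uv$, the divisor $D'$ has equation $g'=g/u$, which vanishes on $E$. The germ lifts to
$$(u,v)\mapsto\Big(u+ug'A_1,\ \frac{v+g'A_2}{1+g'A_1}\Big),$$
which is the identity modulo $g'$. The other chart is symmetric.

The local embeddings therefore glue, with each other and with $j_\xi$ away from $E$, to framings $j'_\xi$ holomorphic in $\xi$. The local isomorphisms identify the bundles $\mathcal O(E)$ together with their canonical sections, so the period of $E$ is trivial.

Now use the framings $j'_\xi\circ e^{s\nu_E}$. By Lemma 3.1 this adds $sE$ to the period. If $u$ is a function on $S$ and $e$ is an equation of $E$, then $\{e,\rho^*u\}$ vanishes on $E$. Hence $\nu_E(\rho^*u)=0$ on $D'$, and the new framings still lie over $j_\xi$. ∎

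### 3.3. Uniqueness

First-order framed deformations of $S$ are glued by vector fields vanishing on $D$. Contraction with $\omega$ identifies $T_S(-D)$ with $\Omega^1_S$. So these deformations are classified by $H^1(\Omega^1_S)=V_S$, and they have no infinitesimal automorphisms because $H^0(\Omega^1_S)=0$.

The next calculation is due to Hitchin [Hi] when $D$ is smooth.

**Lemma 3.3.** *The derivative of the period of a first-order framed deformation is its class in $V_S$, multiplied by a universal nonzero constant.*

*Proof.* Let the gluing be $1+\varepsilon v_{\alpha\beta}$, and put $\sigma_{\alpha\beta}=\iota_{v_{\alpha\beta}}\omega$. Let $L$ have transition functions $m_{\alpha\beta}$, which extend to $m_{\alpha\beta}(1+\varepsilon\ell_{\alpha\beta})$. The cocycle condition says that the coboundary of $\ell$ is
$$\pm v_{\alpha\beta}(\log m_{\beta\gamma})=\pm(\sigma_{\alpha\beta}\wedge d\log m_{\beta\gamma})/\omega .$$
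The cocycle $\ell|_D$ is the derivative of the period of $L$. Its image in $H^2(K_S)$ is therefore $\pm[\sigma]\cup[d\log m]$, a universal multiple of $[\sigma]\cdot L$. ∎

**Proposition 3.4.** *Let $\mathcal S,\mathcal S'$ be framed families of type $S$ over $B$ with the same period map, and suppose that $\mathcal S$ is a family of blow-ups of $\mathbb P^2$. Then they are isomorphic as framed families outside a closed analytic subset $\Sigma\subset B$ with $0\notin\Sigma$. The isomorphism is the identity at $0$.*

*Proof.* Take the relative Hilbert scheme of $\mathcal S\times_B\mathcal S'$ for the Hilbert polynomial of the diagonal $\Gamma_0\subset S\times S$. Let $\mathcal I$ be the closed subspace of subschemes containing $(j,j')(D)$. It is proper over $B$, and graphs of framed isomorphisms form a Zariski open subset of it.

Since there are no infinitesimal automorphisms, $\mathcal O_{B,0}\to\mathcal O_{\mathcal I,\Gamma_0}$ is surjective. Let $\mathfrak m$ be the maximal ideal of $\mathcal O_{B,0}$. The obstruction to extending a framed isomorphism from $\mathcal O_{B,0}/\mathfrak m^k$ to $\mathcal O_{B,0}/\mathfrak m^{k+1}$ lies in $H^1(T_S(-D))\otimes\mathfrak m^k/\mathfrak m^{k+1}$. By the calculation in Lemma 3.3, it is a nonzero multiple of the difference of the period maps, so it vanishes.

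The kernel of the surjection thus lies in every $\mathfrak m^k$. Hence $\mathcal I\to B$ is a local isomorphism at $\Gamma_0$.

Let $\mathcal I_0$ be the irreducible component through $\Gamma_0$. Its graphs form a connected set, so they all respect the identifications of Picard groups. Two of them over the same point of $B$ differ by an automorphism that is trivial on the Picard group and on $D$. Such an automorphism descends to a linear map of $\mathbb P^2$ fixing a cubic scheme pointwise, and so is the identity.

Therefore $\mathcal I_0\to B$ is a proper modification. Its fibres are connected, so its fibre over $0$ is the single point $\Gamma_0$. Take for $\Sigma$ the set over which it is not an isomorphism, together with the image of the points that are not graphs. ∎

### 3.4. Realisation

*Proof of Theorem 1.2(2).* Let $(X_\xi)$ be the family of Proposition 3.2. Continue that construction along $a$, and separately along $b$. This gives two framed families of type $Y$ over $V_Y$, which we parametrise by the period $\eta$ relative to $\omega_Y$. The fibre of the first blows down to $X_{a_*\eta}$. Since $b^*\omega=c\,\omega_Y$, the fibre of the second blows down to $X_{cb_*\eta}$.

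By Proposition 3.4 the two families agree outside a set $\Sigma$ not containing $0$. Taking $\eta=a^*\xi\notin\Sigma$, we obtain
$$X_\xi\longleftarrow Y_{a^*\xi}\longrightarrow X_{T\xi}.$$
Let $\varphi_\xi$ be the induced mapping of $\mathbb P^2$. The period $a^*\xi$ vanishes on $\ker a_*$. So every orbit $(\xi_n)$ of $T$ with all $a^*\xi_n\notin\Sigma$ gives an anchored deautonomisation. For each $n$, this excludes a proper analytic subset of the initial values $\xi_0\in W$.

Let $H$ be the class of a line. Pulling a general line back through $k$ successive mappings gives an effective divisor of class $(f^*)^kH$. This divisor contains the preimage of the line under the composition. Hence the degree of the composition is at most $H\cdot(f^*)^kH=\deg\varphi^k$.

The degree drops below this bound on an analytic set of values of $\xi_0$, and that set does not contain $0$. The union of these sets over all $n$ and $k$ has measure zero. ∎

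**Remark 3.5 (the confining case).** Suppose that $f$ is an automorphism, so that we may take $W=V$. By Abel's theorem, on a difference $\alpha$ of exceptional curves, the period map $\chi$ of [SMWG] for $X_\xi$ differs from that for $X$ by a fixed nonzero multiple of $\xi(\alpha)$. For very general $\xi_0$ it is therefore injective on the span of such classes. By semicontinuity, the surfaces $X_{\xi_n}$ then have the same effective classes, all of them effective on $X$.

On a minimal space of initial conditions, [SMWG, Theorems 3.5 and 3.12] provide the anticanonical divisor and a sufficient subset. So this special case of Theorem 1.2 gives the sufficient deautonomisation asked for in [SMWG, Conjecture 3.14].

## 4. The dominant mode and gauge transformations

Put $\mu=c\lambda$, and let
$$w=\big(\partial_t\varphi_{t\theta}\big)\big|_{t=0}\circ\varphi^{-1}.$$
This is a rational vector field on the plane.

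**Definition 4.1 (removable mode).** The dominant mode is *removable* if there are rational vector fields $v_n$, $n\ge0$, with coefficients of degree bounded independently of $n$, such that
$$v_{n+1}-\varphi_*v_n=\mu^nw.\tag{4.1}$$

Equation (4.1) is the first-order part of $\varphi_{\mu^nt\theta}=g_{n+1,t}\circ\varphi\circ g_{n,t}^{-1}$, where $g_{n,0}=\mathrm{id}$. So if the mode is not removable, no holomorphic family of birational gauge transformations of bounded degree makes it autonomous. The bound on the degree is needed, since (4.1) can always be solved recursively.

### 4.1. The gauge equation

Choose a real divisor $Z$ of class $\theta$. Choose $h\in\mathbb C(X)^*\otimes\mathbb R$ with $\operatorname{div}h=f_*Z-\lambda Z$.

**Lemma 4.2.** *The dominant mode is removable if and only if there are rational 1-forms $\gamma_n$, $n\geq 0$, of bounded degree with*
$$\gamma_{n+1}-f_*\gamma_n=\lambda^n\,d\log h.\tag{4.2}$$

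*Proof.* For a formal product $k$ of complex powers of functions, define the vector field $\zeta_k$ by $\iota_{\zeta_k}\omega=d\log k$.

Consider any one-parameter framed family of type $S$, and let $\eta$ be the derivative of its period at $t=0$. A *lift* is a vector field on the total space, defined along $S$, that projects to $\partial_t$. Call a lift *framed* where it is holomorphic and equals $dj(\partial_t)$ on $D$. Framed lifts $s_\alpha$ exist locally, and their differences represent the first-order deformation.

Let $Z'$ be a complex divisor of class $\eta$, with local equations $z_\alpha$. By Lemma 3.3 we can choose the $s_\alpha$ so that the expressions $s_\alpha+\kappa\zeta_{z_\alpha}$ glue to a meromorphic lift $s(Z')$. Here $\kappa\neq0$ is universal.

By Hartogs' theorem and $H^0(\Omega^1_S)=0$, this is the only lift $s$ for which $s-\kappa\zeta_{z_\alpha}$ is framed outside a finite set. There are two consequences:

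- $s(Z'+\operatorname{div}k)=s(Z')+\kappa\zeta_k$;
- a framed blow-down $\rho$ takes $s(Z')$ to $s(\rho_*Z')$.

Apply these to $X_{t\theta}\leftarrow Y_{ta^*\theta}\to X_{\mu t\theta}$. Since $b^*\omega=c\,\omega_Y$, the family of mappings takes $s(Z)$ to
$$s(cf_*Z)=s(\mu Z)+\kappa c\,\zeta_h .$$
In plane coordinates $s(Z)=\partial_t+v$ for a rational vector field $v$. On the target family, $s(\mu Z)=\partial_t+\mu v$. Therefore
$$w=\mu v-\varphi_*v+\kappa c\,\zeta_h .$$

Substitute $v_n=\mu^nv+\kappa c\,v_n'$ in (4.1), and put $\iota_{v'_n}\omega=c^{n-1}\gamma_n$. Using $\iota_{\varphi_*v'}\omega=c\,\varphi_*(\iota_{v'}\omega)$, we obtain (4.2). ∎

### 4.2. Curves of bounded degree

Degrees on $X$ are measured by an ample class $A$.

**Lemma 4.3.** *For each $d$, only finitely many irreducible curves $C$ are such that all the strict transforms $f^k(C)$, $k\geq0$, are curves of degree at most $d$.*

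*Proof.* Suppose that there are infinitely many such curves $C_i$. We may assume that they have a common class $C$. The iterates $f^k$, $k\ge0$, have countably many base points $p$, including infinitely near ones. After passing to a diagonal subsequence, the multiplicity of $C_i$ at each $p$ is eventually a constant $m_p$.

Intersecting the strict transforms of two distinct $C_i$ gives $\sum m_p^2\le C^2$. So $N=C-\sum m_pE_p$ is a nonzero integral Picard–Manin class with $N^2\geq0$. For each $k$, and all large $i$,
$$N\cdot F^kA=A\cdot f^k(C_i)\in[0,d].$$
By (2.1), $N\cdot\theta^+=0$. Together with $N^2\ge0$, this forces $N\in\mathbb R\theta^+$. Thus $FN=\lambda N$ with $\lambda>1$, which is impossible for an automorphism of a free abelian group. ∎

In particular, a curve whose forward images have bounded degree has a finite orbit. Applying the lemma to level curves shows that a rational function $u$ is constant if the degrees of the $u\circ f^{-k}$, $k\geq 0$, are bounded.

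### 4.3. Eigendivisors

The next proposition uses algebraic stability but not the 2-form.

**Proposition 4.4.** *Conditions (2) and (3) of Theorem 1.3 are equivalent. When they hold, $\theta^2>0$, and there is an effective divisor $Z$ of class $\theta$ with $f_*Z=\lambda Z$.*

*Proof.* Assume (2). The class of $Z$ lies in $\mathbb R\theta$, so after a change of sign $Z$ is nef.

*Step 1: $Z$ may be taken effective.* Write $Z=Z^+-Z^-$ for the decomposition into positive and negative parts. Then $Z^+\ne0$, since $Z$ is nef and nonzero. Moreover $Z^+$ is nef, because each of its components $C$ satisfies $Z^+\cdot C=Z\cdot C+Z^-\cdot C\ge0$.

Resolve $f^k=q_k\circ p_k^{-1}$, and put $Z_k=\lambda^{-k}p_k^*Z$ and $\theta_k=\lambda^{-k}p_k^*\theta$. Algebraic stability gives $q_{k*}Z_k=Z$ and $q_{k*}\theta_k=\theta$. Hence $q_{k*}(Z_k^+)=Z^+$.

The divisor $Z_k^+$ is nef, and $Z_k^+\le\lambda^{-k}p_k^*Z^+$. It follows that $(Z_k^+)^2$, $Z_k^+\cdot\theta_k$ and $\theta_k^2$ are all $O(\lambda^{-2k})$.

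Choose $r>0$ with $(Z^+-r\theta)\cdot A=0$. Pushforward by a birational morphism does not decrease self-intersection, so
$$(Z^+-r\theta)^2\ge(Z_k^+-r\theta_k)^2\longrightarrow0 .$$
By the Hodge index theorem, $Z^+$ has class $r\theta$.

The divisor $f_*Z^+$ is effective and is at least $\lambda Z$, so it is at least $\lambda Z^+$. The two have the same class, and hence $f_*Z^+=\lambda Z^+$. Replace $Z$ by $Z^+/r$.

*Step 2: $\theta^2>0$.* Suppose that $\theta^2=0$. The components of $Z$ then span a rational subspace of $\theta^\perp$ containing $\theta$. The kernel of the intersection form on this subspace is $\mathbb R\theta$. So this line is rational, and $\lambda\in\mathbb Q$.

The divisor $\lambda b^*Z-a^*Z$ is $b$-exceptional and has square zero, so it vanishes. Pushing forward by $a$ gives $f^*\theta=\lambda^{-1}\theta$. Thus $\lambda^{-1}$ is a rational algebraic integer in $(0,1)$, a contradiction.

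*Step 3: the affine surface.* Let $R$ be the ring of rational functions with poles only on $\operatorname{supp}Z$. By Zariski's theorem [Za], on a normal projective surface such a ring is finitely generated. It is integrally closed, and its fraction field is $\mathbb C(X)$ because $Z$ is big.

If $\operatorname{div}u\ge-mZ$, then $\operatorname{div}(u\circ f^{-1})\ge-m\lambda Z$. So $f^{-1}$ is an endomorphism of $\operatorname{Spec}R$, which proves (3).

*The converse.* Assume (3), and let $x_1,\dots,x_m$ generate the coordinate ring of the affine surface. Let $P_k$ be the least effective divisor on $X$ that bounds the poles of all the $x_i\circ f^{-k}$. These functions are polynomials in the $x_i$, so the $P_k$ are supported on a fixed finite set of curves.

Let $M$ be the Picard–Manin class of the hyperplane sections of $(1:x_1:\dots:x_m)$. It is nef with $M^2>0$, and the class of $P_k$ is the projection of $F^{-k}M$. By (2.1), the classes of $\lambda^{-k}P_k$ tend to a positive multiple of $\theta$. In particular these divisors form a bounded sequence.

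The divisor $f_*P_k-P_{k+1}$ is effective and has degree $o(\lambda^k)$. Hence the set of limit points of $\lambda^{-k}P_k$ is preserved by $\lambda^{-1}f_*$. Its span is a finite-dimensional $f_*$-invariant space of divisors mapping onto $\mathbb R\theta$. So $\lambda$ is an eigenvalue of $f_*$ on this space, which proves (2). ∎

### 4.4. Proof of Theorem 1.3 and Corollary 1.4

*Proof of Theorem 1.3.* If (2) holds, take $Z$ as in Proposition 4.4. Then $h=1$, and $\gamma_n=0$ solves (4.2). It remains to prove that (1) implies (2). Let $\gamma_n$ be a solution of (4.2) of bounded degree.

We first reduce to closed forms. Write $d\gamma_n=u_n\omega$. Then $u_{n+1}=c^{-1}u_n\circ f^{-1}$, and the $u_n$ have bounded degree. By Lemma 4.3 they are constants, with $u_{n+1}=c^{-1}u_n$. Since $c\lambda\ne1$, we may replace $\gamma_n$ by
$$\frac{\gamma_{n+1}-c^{-1}\gamma_n}{\lambda-c^{-1}} .$$
These forms are closed, have bounded degree and still solve (4.2).

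A closed rational 1-form on $X$ can be written as $d\log k+du$, with $k\in\mathbb C(X)^*\otimes\mathbb C$ and $u$ rational. Indeed, its residue divisor has class zero and so equals some $\operatorname{div}k$. A closed form without residues on a simply connected projective surface is exact. It follows that taking residue divisors commutes with $f_*$.

Put $Z_n=\lambda^nZ+\operatorname{Res}\gamma_n$. By (4.2),
$$Z_{n+1}=f_*Z_n .$$
The class of $Z_n$ is $\lambda^n\theta$, and its support has bounded degree.

Suppose that $C$ is a component of $Z_n$ and that $f(C)$ is a curve. Then $f(C)$ occurs in $Z_{n+1}$ with the same coefficient. Every other component of $Z_{n+1}$ is one of the finitely many curves contracted by $f^{-1}$.

The curves occurring in the $Z_n$ therefore form finitely many forward orbits. Each orbit either ends at a contracted curve, or has bounded degree and is finite by Lemma 4.3.

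So the $Z_n$ span a finite-dimensional $f_*$-invariant space mapping onto $\mathbb C\theta$. This space contains an eigenvector with eigenvalue $\lambda$. Its real or imaginary part gives (2). ∎

*Proof of Corollary 1.4.* (a) On a space of initial conditions the mapping is an automorphism, so $\theta^2=\lambda^2\theta^2$ and $\theta^2=0$. By Proposition 4.4, applied on that surface, condition (3) fails.

(b) The dynamical degree of a dominant endomorphism of a normal complex affine surface has degree at most $2$ over $\mathbb Q$. This is Abboud's theorem [Ab], which extends [FJ]. Since $\varphi^{-1}$ also has dynamical degree $\lambda$, condition (3) fails.

(c) Suppose that the mode is removable, and take $Z\geq0$ as in Proposition 4.4. The divisor $N=\lambda b^*Z-a^*Z$ is $b$-exceptional, and it is effective by the negativity lemma.

The strict transform $\tilde C$ of $C$ on $Y$ satisfies $N\cdot\tilde C=-\theta\cdot C<0$. So $\tilde C\subset\operatorname{supp}N\subset\operatorname{supp}b^*Z$, and the point $f(C)$ lies in $\operatorname{supp}Z$. The inequality $a^*Z\le\lambda b^*Z$ shows that $f$ maps $\operatorname{supp}Z\setminus I(f)$ into $\operatorname{supp}Z$. Hence the whole orbit of $f(C)$ lies in $\operatorname{supp}Z$.

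The components of $Z$ containing infinitely many points of this orbit are not contracted, and they are mapped to one another. So one of them is periodic. But $f_*Z=\lambda Z$ forces the coefficient of a periodic curve to vanish, a contradiction. ∎

## 5. Example: a family of mappings of QRT Class III form

Let $k\ge1$, and consider
$$(x_{n+1}+x_n)(x_n+x_{n-1})=\frac{\prod_{i=1}^{k+2}(x_n-\alpha_i)}{\prod_{j=1}^{k}(x_n-\beta_j)},\qquad \sigma=\sum_j\beta_j-\sum_i\alpha_i,\tag{5.1}$$
with distinct $\alpha_i,\beta_j$. In the coordinates $(x,y)=(x_n,x_{n-1})$ on $\mathbb P^1\times\mathbb P^1$, the mapping preserves $dx\wedge dy/(x+y)$, so $c=1$.

### 5.1. Stable model

The polar curve has three components meeting at $(\infty,\infty)$. We give them the following coordinates:
$$D_1=\{x+y=0\},\ z_1=x;\qquad D_2=\{y=\infty\},\ z_2=-x;\qquad D_3=\{x=\infty\},\ z_3=y.$$
Expanding (5.1) along each component shows that the mapping acts by
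$$\bar z_3=z_1,\qquad \bar z_2=z_3-\sigma,\qquad \bar z_1=z_2.\tag{5.2}$$
The points of indeterminacy are $z_1=\alpha_i$ and $z_2=-\beta_j$. The lines $x=\alpha_i$ and $x=\beta_j$ are contracted to $z_1=-\alpha_i$ and $z_3=\beta_j$ respectively.

We make three assumptions, with $p+q\ge1$.

- The first $p$ zeros are permuted by $\alpha\mapsto-\alpha$, giving the confined patterns $\{\alpha,-\alpha\}$.
- The first $q$ poles are permuted by $\beta\mapsto\sigma-\beta$, giving the confined patterns $\{\beta,\infty,\sigma-\beta\}$.
- Under (5.2), the images of the other contracted lines never reach a point of indeterminacy.

Blowing up the $p+2q$ points of the confined patterns then gives a stable model.

### 5.2. Anchored deautonomisation

Let the zeros and poles depend on $n$, and put $\delta_n=\sigma_n-\sigma$. For paired indices $i,i'\le p$ and $j,j'\le q$, the confinement conditions are
$$\alpha_{i',n+1}=-\alpha_{i,n},\qquad \beta_{j',n+2}=\sigma_{n+1}-\beta_{j,n}.$$
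We satisfy the first by keeping the confined zeros constant.

Any three translations $z_l\mapsto z_l+u_{l,n}$ define an automorphism of $D$, because they are tangent to the identity at the triple point. We use them as framings. They intertwine the non-autonomous version of (5.2) with (5.2) itself exactly when, with $u_n=u_{1,n}$,
$$u_{2,n}=u_{n+1},\qquad u_{3,n}=u_{n-1},\qquad u_{n+2}=u_{n-1}-\delta_n .$$
The anchoring conditions are
$$\alpha_{i,n}=\alpha_i+u_n\quad(i>p),\qquad \beta_{j,n}=\beta_j-u_{n+1}\quad(j>q).$$

Put $B_n=\sum_{j\le q}(\beta_{j,n}-\beta_j)$. Then
$$B_{n+2}+B_n=q\,\delta_{n+1},\qquad \delta_n=B_n-(k-q)u_{n+1}-(k+2-p)u_n .$$
Eliminating $B_n$ and $\delta_n$ gives a linear recurrence for $u_n$ with characteristic polynomial
$$\Pi(t)=(t^3-1)(t^2-qt+1)-t(t^2+1)\big((k-q)t+k+2-p\big).$$
This derivation used only the equation and its restriction to the polar curve.

### 5.3. Comparison with the Picard lattice

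Let $\mathcal A,\tilde{\mathcal B},\mathcal B$ be the sums of the exceptional classes on $D_1,D_2,D_3$ respectively. Let $H_x,H_y$ be the two fibre classes. Then $f^*$ acts by
$$H_x\mapsto(k+1)H_x+H_y-\mathcal A-\tilde{\mathcal B},\qquad H_y\mapsto H_x,$$
$$\mathcal A\mapsto pH_x-\mathcal A,\qquad \mathcal B\mapsto qH_x-\tilde{\mathcal B},\qquad \tilde{\mathcal B}\mapsto\mathcal B .$$
The characteristic polynomial of this substitution is
$$t(t+1)(t^2+1)\Big(t-k-1-\frac1t+\frac p{t+1}+\frac q{t^2+1}\Big)=\Pi(t).$$
So $\lambda$ is the largest root of $\Pi$, in agreement with Theorem 1.2. When $p=k+2$ and $q=k$, every singularity is confined, and we recover the factor $t^2-kt+1$ found in [SMWG, §5] for even $k$.

Suppose that $\lambda>1$, that $\sigma\neq0$ and that some singularity is unconfined. Its orbit is infinite by (5.2), and the contracted line has class $H_x$. We have $\theta\cdot H_x>0$, since otherwise $\theta$ would be proportional to $H_x$, whereas $f_*H_x=H_y$. By Corollary 1.4(c), the dominant mode is not removable.

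Example 1.1 is the case $k=p=1$, $q=0$. Here $\sigma=\beta-\alpha_1-\alpha_2$. The unconfined orbits take the values $-\alpha_i-m\sigma$ and $\beta-m\sigma$, with $m\ge0$. By linear independence, none of these equals $0$, $\alpha_1$, $\alpha_2$ or $-\beta$, so the third assumption holds. Finally $B_n=0$ and $\delta_n=-u_{n+1}-2u_n$, which gives the stated recurrence.

## 6. Conclusion

For mappings that preserve a 2-form, the link between parameter evolution and degree growth does not depend on singularity confinement. Once the remaining points of indeterminacy are anchored, the periods evolve by the pullback on a stable model, and almost every solution of this recurrence is realised. When $c\lambda\neq1$, the dominant solution is a true deautonomisation unless the inverse mapping is an endomorphism of an affine surface in suitable coordinates. That exception can occur only when $\lambda$ is an integer or a quadratic integer. Applying the results to $\varphi^{-1}$ gives a second version, in which the images of the contracted curves are anchored and the recurrence runs backwards.

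Three restrictions remain. The invariant 2-form is used throughout. We consider only deautonomisations in which the polar curve keeps its isomorphism type. In the exceptional case of Theorem 1.3, we have shown that the dominant mode is removable only to first order.

## References

- [Ab] M. Abboud, *On the dynamics of endomorphisms of affine surfaces*, arXiv:2311.18381.
- [BFJ] S. Boucksom, C. Favre, M. Jonsson, *Degree growth of meromorphic surface maps*, Duke Math. J. 141 (2008).
- [Ca] S. Cantat, *Sur les groupes de transformations birationnelles des surfaces*, Ann. of Math. 174 (2011).
- [DF] J. Diller, C. Favre, *Dynamics of bimeromorphic maps of surfaces*, Amer. J. Math. 123 (2001).
- [DL] J. Diller, J.-L. Lin, *Rational surface maps with invariant meromorphic two-forms*, Math. Ann. 364 (2016); arXiv:1308.2567.
- [FJ] C. Favre, M. Jonsson, *Eigenvaluations*, Ann. Sci. École Norm. Sup. 40 (2007).
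- [GHK] M. Gross, P. Hacking, S. Keel, *Moduli of surfaces with an anti-canonical cycle*, Compos. Math. 151 (2015).
- [GRWM] B. Grammaticos, A. Ramani, R. Willox, T. Mase, *Detecting discrete integrability: the singularity approach*, arXiv:1809.00853.
- [Hi] N. Hitchin, *Deformations of holomorphic Poisson manifolds*, arXiv:1105.4775.
- [Lo] E. Looijenga, *Rational surfaces with an anti-canonical cycle*, Ann. of Math. 114 (1981).
- [Mc] C. McMullen, *Dynamics on blowups of the projective plane*, Publ. Math. IHÉS 105 (2007).
- [R1] E. Rains, *Birational morphisms and Poisson moduli spaces*, arXiv:1307.4032.
- [R2] E. Rains, *Generalized Hitchin systems on rational surfaces*, arXiv:1307.4033.
- [RGWMK] A. Ramani, B. Grammaticos, R. Willox, T. Mase, M. Kanki, *The redemption of singularity confinement*, arXiv:1412.5686.
- [RGWMS] A. Ramani, B. Grammaticos, R. Willox, T. Mase, J. Satsuma, *Calculating the algebraic entropy of mappings with unconfined singularities*, arXiv:1711.09237.
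- [Sa] H. Sakai, *Rational surfaces associated with affine root systems and geometry of the Painlevé equations*, Comm. Math. Phys. 220 (2001).
- [SMWG] A. Stokes, T. Mase, R. Willox, B. Grammaticos, *Deautonomisation by singularity confinement and degree growth*, arXiv:2306.01372.
- [WGR] R. Willox, B. Grammaticos, A. Ramani, *The trouble with deautonomising higher order maps*, arXiv:2602.04147.
- [Za] O. Zariski, *Interprétations algébrico-géométriques du quatorzième problème de Hilbert*, Bull. Sci. Math. 78 (1954).
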